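# A causality limit on three-body recombination for arbitrary optical potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast three identical bosons with a large negative scattering length $a$ can recombine when the short-range optical potential is arbitrary, with any energy dependence that causality allows. The recombination probability obeys a sum rule that contains no short-range parameter and lowers the unitarity limit at every temperature. For $k_BT\ll\hbar^2/ma^2$ the largest possible loss coefficient is $2.33\times10^4\,\hbar^3a^2/(m^2k_BT)$, so the $1/T^2$ of the unitarity limit is replaced by $1/T$. We also find the first correction, of relative order $T^{2/3}$, and an absorber that attains it. For energy-independent absorption we derive an exact relation between the zero-temperature rate, the trimer widths, and the recombination probability at finite energy.

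---

Three bosons with resonant interactions support a geometric series of bound states, as Efimov showed in 1970 [1]. In cold gases these states appear as peaks in the rate of recombination into deep dimers [2]. At zero energy the rate is fixed by $a$, a peak position $a_-$, and an inelasticity $\eta$ [3]. Sørensen, Fedorov, Jensen and Zinner [4] treated finite energy by adding an imaginary square well to the lowest adiabatic potential. They fitted the rate to a Breit-Wigner form, found similar wells for Li and Cs, and suggested that the recombination process has universal features. The exact zero-range rate for given $a_-$ and $\eta$ is now known at all temperatures, in terms of one numerically computed function [5–7]. The threshold expansion of that function was obtained recently [8].

These theories predict the rate once the absorber has been specified. The absorber is in general not known, and it need not be independent of energy [9]. To our knowledge, the only restriction at $a<0$ that holds for every absorber is the unitarity limit [6,7,10,11],

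$$
L_3\le L_u=\frac{36\sqrt3\,\pi^2\hbar^5}{m^3(k_BT)^2},\tag{1}
$$

where $\dot n=-L_3n^3$. It is reached if the recombination probability equals one at all energies.

Here we show that causality rules this out, and we find the optimal replacement of Eq. (1) at low temperature. With $t=k_BT\,ma^2/\hbar^2$, the supremum of the rate over all absorbers is

$$
L_3^{\max}=\frac{288\sqrt3\,\pi^3g}{e^2}\,\frac{\hbar^3a^2}{m^2k_BT}\left[1-\frac35(3\pi gt)^{2/3}+o(t^{2/3})\right],\tag{2}
$$

where $g=11.1305$ is a universal number. The leading term equals $37.9\,t\,L_u$. The underlying idea comes from the Bode-Fano limit on broadband matching [12] and the Teichmann-Wigner limit on reduced widths [13], and related methods are widely used for passive electromagnetic systems [14,15]. We apply it to a problem in which the matching network is the interacting three-body continuum.

We consider a non-degenerate gas with zero-range pair interactions and measure energies in units of $\hbar^2/ma^2$. As in Refs. [4–7], absorption takes place in the Efimov channel at hyperradii $\rho<\rho_0$, where $\rho_0$ is much smaller than $|a|$ and the thermal wavelength. No adiabatic approximation is made outside this region. Just outside $\rho_0$, the solutions that obey the inner and the outer boundary condition have the forms

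$$
f_{\rm in}\propto\sqrt\rho\,(\rho^{-is_0}+r\rho^{is_0}),\qquad f_{\rm out}\propto\sqrt\rho\,(\rho^{is_0}+w\rho^{-is_0}),\tag{3}
$$

with $s_0=1.00624$. Thus $r(E)$ is the reflection amplitude of the absorber and $w(E)$ is that of the long-range region. We choose the unit of $\rho$ so that $w(0)=1$. Up to a constant phase, $w=(k|a|)^{-2is_0}s_{11}(ka)$, where $E=k^2a^2$ and $s_{11}$ is the function computed in Ref. [6]. The recombination probability and the loss coefficient are [5–7]

$$
P(E)=\frac{(1-|r|^2)(1-|w|^2)}{|1-rw|^2},\tag{4}
$$

$$
L_3=36\sqrt3\,\pi^2\,\frac{\hbar a^4}{m}\,\frac{J}{t^3},\qquad J=\int_0^\infty P\,e^{-E/t}\,dE.\tag{5}
$$

Equation (4) is derived at fixed energy, so it also holds when $r$ depends on $E$. The unitarity limit is the statement $J\le t$.

The optical potential $U(E)$ may be nonlocal and energy dependent. We require only that it is analytic with ${\rm Im}\langle f|U|f\rangle\le0$ for ${\rm Im}\,E>0$, as is any potential obtained by Feshbach projection [16]. Multiply the hyperradial equation by $f^*$ and integrate up to $\rho_0$. The outward flux, which is proportional to $|r|^2-1$, is then a positive multiple of ${\rm Im}\langle f|U|f\rangle-{\rm Im}E\,\langle f|f\rangle$. Hence $r$ is analytic with $|r|\le1$ in the upper half-plane. We call any such function an *absorber*, leaving out the lossless case $r\equiv1$. A fixed well such as that of Ref. [4] gives the constant $r=e^{-2\eta}(a/a_-)^{2is_0}$ in the zero-range limit.

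The same flux argument applied to the outer region shows that $w$ is analytic with $|w|<1$ in the upper half-plane. We use three further known properties of $w$. First, it continues analytically across the real axis except at $E=0$, with $|w|=1$ for $E<0$, as follows from the rotated integral equation of Ref. [6]. Second, $w\propto E^{-is_0}$ for $|E|\to\infty$ [6]. Third, near threshold

$$
-i\ln w=\tau E-\frac{A}{2\pi}E^2\ln(-E)+bE^2+O(E^3\ln^2E).\tag{6}
$$

Here $b$ is real, $\ln(-E)=\ln E-i\pi$ for $E>0$, and

$$
\tau=2.04626,\qquad A=16\Big(\frac{4\pi}{3\sqrt3}-1\Big)\coth\pi s_0=22.7760.\tag{7}
$$

This is the content of Eqs. (11), (13a) and (20) of Ref. [8], where $\tau=s_0-c_2$. The expansion was derived there by asymptotic matching and checked against numerical solutions, and we take it as input. The constant in Eq. (2) is $g=A/\tau$.

We first put Eq. (4) in Breit-Wigner form. The variable $\zeta=-1/E$ maps the upper half-plane onto itself, and $d\zeta=dE/E^2$. Define

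$$
M=\frac{i\tau}{2}\,\frac{1+w}{1-w}\equiv\zeta+D,\qquad N=\frac{i\tau}{2}\,\frac{1+r}{1-r}.\tag{8}
$$

Both $M$ and $N$ are Herglotz functions of $\zeta$, that is, they are analytic with non-negative imaginary part in the upper half-plane. Conversely, every Herglotz function $N$ defines an absorber. Equation (6) gives

$$
D=-\frac{g}{2\pi}\ln(-E)+\frac b\tau+O(E\ln^2E).\tag{9}
$$

For $E>0$ we introduce the universal function

$$
\gamma(E)=2\,{\rm Im}\,M=\tau\,\frac{1-|w|^2}{|1-w|^2}=g+O(E\ln^2E).\tag{10}
$$

Since $M+N=i\tau(1-rw)/[(1-w)(1-r)]$, Eq. (4) becomes

$$
P=\frac{2\gamma\,{\rm Im}\,N}{|\zeta+D+N|^2}.\tag{11}
$$

This form is exact for every absorber. The energy $\Gamma(E)=\gamma(E)E^2$ reduces near threshold to $gE^2$, the breakup width of an Efimov resonance [8].

The sum rule follows from the unit coefficient of $\zeta$ in Eq. (11). A Herglotz function with $M/\zeta\to1$ along the imaginary axis satisfies ${\rm Im}\,M\ge{\rm Im}\,\zeta$ [17]. Therefore $Y=-1/(M+N)$ is a Herglotz function with $|Y|\le1/{\rm Im}\,\zeta$. Such a function is the Stieltjes transform of a positive measure of mass at most one [17],

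$$
Y(\zeta)=\int\frac{d\sigma(x)}{x-\zeta},\qquad\int d\sigma\le1.\tag{12}
$$

On the real axis, ${\rm Im}\,Y/\pi$ is the density of the absolutely continuous part of $\sigma$. For $E>0$ we have ${\rm Im}\,Y=(\gamma/2+{\rm Im}\,N)|Y|^2$, so that

$$
P=2\gamma\,{\rm Im}\,Y-\gamma^2|Y|^2=1-|1+i\gamma Y|^2.\tag{13}
$$

Put $q=1-\sqrt{1-P}$, so that $P=2q-q^2$. The triangle inequality gives $\gamma|Y|\ge q$, and hence $2\gamma\,{\rm Im}\,Y=P+\gamma^2|Y|^2\ge2q$. Dividing by $2\gamma$ and integrating over $\zeta<0$, we obtain

$$
\int_0^\infty\frac{1-\sqrt{1-P(E)}}{\Gamma(E)}\,dE\le\pi.\tag{14}
$$

This holds for every absorber, and its derivation used only the first term of Eq. (6). In particular $\int dE\,P/\Gamma\le2\pi$. However many resonances the short-range region contains, together they cannot exceed the area of one isolated resonance.

We now turn to finite temperature. For $q\ge0$ and real $c$ we have $2q(1-c)-q^2\le(1-c)_+^2$, where $x_+=\max(x,0)$. Take $c=\nu e^{E/t}/\Gamma$ with any $\nu\ge0$, multiply by $e^{-E/t}$, and integrate. With Eq. (14) this gives

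$$
J\le2\pi\nu+\int_0^\infty e^{-E/t}\left[1-\frac{\nu e^{E/t}}{\Gamma(E)}\right]_+^2dE.\tag{15}
$$

The right-hand side involves only $s_{11}$ and is valid at all temperatures. At $\nu=0$ it equals the unitarity limit $t$. Because $1-(1-c)_+^2\ge\min(c,1)$, it is at most

$$
t+\nu\left[2\pi-\int_0^\infty\min\Big(\frac1\Gamma,\frac{e^{-E/t}}{\nu}\Big)dE\right].
$$

The integral diverges as $\nu\to0$, since $\Gamma\simeq gE^2$. A small positive $\nu$ therefore gives a bound strictly below Eq. (1) at every temperature.

At low temperature $\Gamma e^{-E/t}$ peaks at $E\simeq2t$. Choosing $\nu$ equal to the peak value gives $J\le J_0[1+o(1)]$, with

$$
J_0=8\pi g\,t^2/e^2.\tag{16}
$$

This is the leading term of Eq. (2). We next derive the correction and show that it is attained.

Let $X=(3\pi gt)^{1/3}$, $\zeta_0=-1/(2t)$ and $\delta=X/(2t)$. Define $y$ by $\zeta=\zeta_0+\delta y$, so that $E=2t/(1-Xy)$. The function $F(y)=\delta\,Y(\zeta)$ is the Stieltjes transform of a positive measure $\mu$ on the $y$ axis with mass at most one.

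Energies above $t^{3/4}$ contribute at most $t\exp(-t^{-1/4})$ to $J$, because $P\le1$, and we drop them. On the remaining range, Eq. (10) gives $u\equiv\gamma/g=1+o(X^2)$ uniformly. The thermal weight $\omega=E^2e^{-E/t}/(4t^2e^{-2})$ has a single maximum at $y=0$, and $\omega=1-X^2y^2+O(X^3)$ for bounded $y$. We set $\omega u=0$ outside the retained range. Since $g/\delta=2X^2/(3\pi)$, Eq. (13) yields

$$
\frac{J}{J_0}=\frac1\pi\int\omega u\,{\rm Im}F\,dy-\frac{X^2}{3\pi^2}\int\omega u^2|F|^2\,dy.\tag{17}
$$

The first term is at most $\int\omega u\,d\mu$. To bound the second, we introduce the probability density

$$
p(y)=\tfrac34(1-y^2)_+,\qquad\int y^2p\,dy=\tfrac15,\qquad\int p^2dy=\tfrac35,\tag{18}
$$

and its Stieltjes transform $F_0$. This function is continuous on the real axis, with ${\rm Im}\,F_0=\pi p$. The Hilbert transform preserves the $L^2$ norm, so $\int|F_0|^2dy=6\pi^2/5$. Fix $K\ge2$ and put $h(y)=\chi(y/K)F_0(y)$. Here $\chi$ is smooth, lies between 0 and 1, equals 1 on $[-1,1]$, and vanishes outside $[-2,2]$.

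For small $t$, $F$ is bounded up to the real axis on the support of $h$, because ${\rm Im}(M+N)\ge{\rm Im}\,M>0$ there. We may therefore insert its Stieltjes representation,

$$
\int Fh^*dy=\int d\mu(x)\int\frac{h^*(y)\,dy}{x-y-i0}.\tag{19}
$$

If $h$ is replaced by $F_0$, closing the contour in the lower half-plane gives $2\pi iF_0^*(x)$ for the inner integral. Its real part is $2\pi^2p(x)$. The difference $F_0-h$ has the form $K^{-1}\phi(y/K)$, where $(1+|s|)(|\phi(s)|+|\phi'(s)|)$ is bounded independently of $K$. It therefore changes the inner integral by $O(1/K)$, uniformly in $x$. From $|F|^2\ge2\,{\rm Re}(Fh^*)-|h|^2$ we get

$$
\int_{|y|\le2K}|F|^2dy\ge4\pi^2\int p\,d\mu-\frac{6\pi^2}{5}-O(1/K).\tag{20}
$$

On this interval $\omega u^2=1+o(1)$. Equation (17) then gives

$$
\frac J{J_0}\le\int\left[\omega u-X^2(1-y^2)_+\right]d\mu+\frac25X^2+X^2\left[O(1/K)+o(1)\right].\tag{21}
$$

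The integrand is at most $1-X^2+o(X^2)$. For $|y|\le1$ this follows from the expansion of $\omega$, and for $|y|>1$ it follows because $\omega$ decreases away from its maximum. None of the error terms depends on the absorber. Letting $t\to0$ and then $K\to\infty$, we find $J/J_0\le1-\frac35X^2+o(X^2)$, which is the upper bound in Eq. (2).

To reach this value we choose

$$
N=-\frac{\delta}{F_0(y)}-\zeta-{\rm Re}\,D(\zeta_0).\tag{22}
$$

The Cauchy-Schwarz inequality gives $|F_0|^2\le{\rm Im}F_0/{\rm Im}\,y$ in the upper half-plane. Hence ${\rm Im}\,N\ge0$, and Eq. (22) is an absorber. For $|y|\le1$, Eq. (9) shows that $\tilde D\equiv D-{\rm Re}\,D(\zeta_0)=ig/2+o(1)$. Equation (11) becomes

$$
P=\frac{\frac43X^2u\,p}{|1-\tilde DF_0/\delta|^2}=\frac43X^2p\left[1-\frac23X^2p+o(X^2)\right].\tag{23}
$$

With the moments in Eq. (18),

$$
\frac J{J_0}=\frac{3}{4X^2}\int\omega P\,dy=1-\frac15X^2-\frac25X^2+o(X^2).\tag{24}
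$$

This completes the derivation of Eq. (2). The optimal absorber is a band of short-range states centred at $2k_BT$, with relative half-width $X$. Its recombination probability is a parabola of height $X^2\ll1$. The left-hand side of Eq. (14) tends to $\pi$ for this family, so the constant in the sum rule cannot be lowered.

The leading term of Eq. (2) is already reached by an absorber that is independent of energy. Take $N=-\zeta_0-{\rm Re}\,D(\zeta_0)+i\kappa$ with $\kappa\ll|\zeta_0|$. For $|\zeta-\zeta_0|\ll|\zeta_0|$, Eq. (11) is then a Lorentzian,

$$
P\simeq\frac{2g\kappa}{(\zeta-\zeta_0)^2+(\kappa+g/2)^2},\tag{25}
$$

with area $2\pi g\kappa/(\kappa+g/2)$. For $g\ll\kappa\ll1/t$ this gives $J/J_0\to1$. In the usual parameters the conditions are $\ln(a/a_-)\simeq-\tau t/s_0$ and $t^2\ll\eta\ll t$.

For any constant $r$ with $|r|<1$ there is also an exact identity. Let $\kappa={\rm Im}\,N$. Equation (11) gives $P/E^2\to2g\kappa$ at threshold, so

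$$
L_3(0)=144\sqrt3\,\pi^2g\kappa\,\frac{\hbar a^4}{m},\qquad\kappa=\frac{(\tau/4)\sinh2\eta}{\sin^2[s_0\ln(a/a_-)]+\sinh^2\eta},\tag{26}
$$

which is the known zero-temperature line shape [3,8]. Consider the function $\Theta=(w-r^*)/(1-rw)$. It is analytic and bounded in the upper half-plane, with $|\Theta|^2=1-P$ for $E>0$ and $|\Theta|=1$ for $E<0$. The normalizable trimer states have complex energies $E_n$ and widths $\Gamma_n=-2\,{\rm Im}\,E_n$, determined by $rw(E_n)=1$. Reflection across the negative axis gives $w(E)=1/w(E^*)^*$, so the zeros of $\Theta$ are the points $E_n^*$.

We apply the canonical factorization of bounded analytic functions [18], as is usual for logarithmic dispersion relations [19]. A singular factor could only be located at $E=0$ or $E=\infty$, where it would force $\Theta$ to vanish along the imaginary axis. This does not happen at $E=0$, where $|\Theta|\to1$. Nor does it happen at infinity, where $w\propto E^{-is_0}$ has no limit. Hence, for $v>0$,

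$$
-\ln|\Theta(iv)|=\sum_n\ln\left|\frac{iv-E_n}{iv-E_n^*}\right|-\frac{v}{2\pi}\int_0^\infty\frac{\ln(1-P)}{E^2+v^2}\,dE.\tag{27}
$$

Divide by $v$ and let $v\to0$. The left-hand side tends to $2\kappa$, because $1-|w(iv)|^2\simeq2\tau v$. The integral converges monotonically. The sum converges term by term, by the Blaschke condition and because no zeros lie near $E=0$. The result is

$$
2\kappa=\sum_n\frac{\Gamma_n}{|E_n|^2}-\frac1{2\pi}\int_0^\infty\frac{\ln[1-P(E)]}{E^2}\,dE.\tag{28}
$$

The zero-temperature rate is thus the sum of two non-negative parts, one from trimer decay and one from recombination at finite energy. This holds for every $\eta>0$, including values for which the trimers are broad.

Now use $P\le-\ln(1-P)$ and $\int_0^\infty t^{-3}e^{-E/t}dt=E^{-2}$. Equations (5), (26) and (28) give

$$
\int_0^\infty L_3(T)\,dT\le\frac{\pi}{g}\,\frac{\hbar^2}{ma^2k_B}\,L_3(0),\qquad\frac\pi g=0.282.\tag{29}
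$$

The constant is optimal. For $\kappa\ll g$ and $\zeta_0\to-\infty$, the area of Eq. (25) tends to $4\pi\kappa$, which saturates the inequality. Since $E^2e^{-E/t}\le4t^2/e^2$, the same argument gives $L_3(T)\le0.153\,L_3(0)/t$ at all temperatures.

Existing experiments reach the range in which these limits matter. The $^7$Li data [20] analysed in Ref. [4] have $T=1.5\,\mu$K and a peak near $a=-250\,a_0$, where $a_0$ is the Bohr radius. This corresponds to $t\approx0.004$, where the leading term of Eq. (2) is one seventh of the unitarity limit. Here $X\approx0.7$ is not small, so a quantitative comparison should use Eq. (15). A violation of Eq. (29) would show that no constant pair $(a_-,\eta)$ describes the data. A violation of Eq. (15) would exclude every optical potential acting at short range in the Efimov channel.

In summary, three-body recombination at negative scattering length has a universal feature that does not require different atoms to have similar optical potentials. All absorbers obey the sum rule (14), and their largest low-temperature rate is given by Eq. (2), a factor of order $k_BT\,ma^2/\hbar^2$ below the unitarity limit. These results assume zero-range pair interactions and absorption in the Efimov channel only. At intermediate temperatures Eq. (15) is a valid bound, but we have not found the exact maximum there. If $\gamma(E)\le g$ for all $E>0$, which we have not proved, the leading term of Eq. (2) is itself a bound at every temperature.

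---

[1] V. Efimov, Phys. Lett. B **33**, 563 (1970).

[2] T. Kraemer *et al.*, Nature **440**, 315 (2006).

[3] E. Braaten and H.-W. Hammer, Phys. Rep. **428**, 259 (2006).

[4] P. K. Sørensen, D. V. Fedorov, A. S. Jensen, and N. T. Zinner, arXiv:1307.2854 (2013).

[5] E. Braaten, H.-W. Hammer, D. Kang, and L. Platter, Phys. Rev. A **78**, 043605 (2008).

[6] B. S. Rem *et al.*, Phys. Rev. Lett. **110**, 163202 (2013), and Supplemental Material.

[7] D. S. Petrov and F. Werner, Phys. Rev. A **92**, 022704 (2015).

[8] Z. Wang, arXiv:2612.35019 (2026).

[9] P. Naidon and M. Ueda, arXiv:1008.2260 (2010).

[10] J. P. D'Incao, H. Suno, and B. D. Esry, Phys. Rev. Lett. **93**, 123201 (2004).

[11] N. P. Mehta, S. T. Rittenhouse, J. P. D'Incao, J. von Stecher, and C. H. Greene, Phys. Rev. Lett. **103**, 153201 (2009).

[12] H. W. Bode, *Network Analysis and Feedback Amplifier Design* (Van Nostrand, 1945); R. M. Fano, J. Franklin Inst. **249**, 57 and 139 (1950).

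[13] T. Teichmann and E. P. Wigner, Phys. Rev. **87**, 123 (1952).

[14] A. Bernland, A. Luger, and M. Gustafsson, J. Phys. A **44**, 145205 (2011).

[15] E. Corsaro, A. Alù, and C. Forestiere, arXiv:2606.24658 (2026).

[16] H. Feshbach, Ann. Phys. (N.Y.) **5**, 357 (1958).

[17] N. I. Akhiezer, *The Classical Moment Problem* (Oliver and Boyd, 1965), Ch. 3.

[18] J. B. Garnett, *Bounded Analytic Functions* (Academic Press, 1981), Ch. II.

[19] J. S. Toll, Phys. Rev. **104**, 1760 (1956).

[20] P. Dyke, S. E. Pollack, and R. G. Hulet, Phys. Rev. A **88**, 023625 (2013).
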